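\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Detecting splittings over finite groups from the word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a finite presentation of a group, a solution to its word problem and an integer $N$, one can decide whether the group splits over a subgroup of order at most $N$. In particular, the Grushko decomposition is computable with no restriction on torsion. The bound $N$ cannot be omitted. For relatively hyperbolic groups with solvable word problem, splittings over arbitrary finite groups relative to the peripheral subgroups can be detected if finiteness of finitely generated parabolic subgroups is decidable, and this hypothesis is necessary. We also detect elementary splittings in the presence of torsion. The main tool is an explicit bound, up to automorphisms, on acylindrical actions on trees.
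\end{abstract}
\maketitle

\section{Introduction}

A group $G$ \emph{splits} over a subgroup $H$ if it is an HNN extension over $H$, or an amalgam $A*_HA'$ with $A\ne H\ne A'$. The splitting is \emph{relative to} a family $\cP$ of subgroups if each member of $\cP$ is conjugate into a vertex group.

\subsection*{Previous results}
Gerasimov showed that the number of ends of a hyperbolic group is computable. Dahmani and Groves \cite{DGr} gave an algorithm deciding whether a group hyperbolic relative to abelian subgroups splits over a finite group. They also computed its Grushko and Stallings--Dunwoody decompositions. The strongest later results that we know of are these.
\begin{itemize}
\item Touikan \cite{Tou} computes the Grushko decomposition of a finitely presented group with solvable word problem and \emph{no $2$-torsion}. He explains that an earlier version of his paper, without this hypothesis, had a gap. He also detects elementary splittings of \emph{torsion-free} relatively hyperbolic groups whose peripheral subgroups have solvable conjugacy and generation problems.
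\item Dahmani and Touikan \cite[\S3]{DT} detect splittings over finite groups, and elementary splittings, for \emph{virtually torsion-free} relatively hyperbolic groups with suitable peripheral subgroups, including virtually polycyclic ones. In their introduction they ask whether rigidity, meaning the absence of elementary splittings, can be detected in the presence of torsion. Barrett \cite{Bar} does this for hyperbolic groups.
\end{itemize}

\subsection*{New results}
Our first theorem assumes nothing about geometry or torsion.

\begin{mainthm}\label{A}
There is an algorithm with the following input: a finite presentation of a group $G$, a solution to its word problem, finite generating sets for a finite (possibly empty) family $\cP$ of subgroups, and an integer $N\ge1$. It decides whether $G$ splits relative to $\cP$ over a subgroup of order at most $N$, and finds such a splitting if there is one.

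Consequently, from a finite presentation and a solution to the word problem one can compute the Grushko decomposition. Given also a bound on the orders of finite subgroups, one can compute the number of ends and a Stallings--Dunwoody decomposition.
\end{mainthm}

The \emph{finiteness problem} for a group $P$ asks whether a given finite subset generates a finite subgroup. The \emph{generation problem} asks whether it generates $P$. If $G$ is hyperbolic relative to $\cP$, a subgroup is \emph{parabolic} if it is conjugate into a member of $\cP$. It is \emph{elementary} if it is parabolic or virtually cyclic (possibly finite).

\begin{mainthm}\label{B}
Suppose we are given a finite presentation of $G$, a solution to its word problem, and finite generating sets for a finite family $\cP$ relative to which $G$ is hyperbolic.
\begin{enumerate}
\item Given solutions to the finiteness problem for the members of $\cP$, one can decide whether $G$ splits relative to $\cP$ over a finite subgroup.
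\item Given solutions to the generation problem for the members of $\cP$, one can decide whether $G$ splits relative to $\cP$ over an elementary subgroup.
\end{enumerate}
\end{mainthm}

Here the finite subgroups may have unbounded order. If the members of $\cP$ are one-ended, part (1) decides whether $G$ is one-ended. Part (2) answers the question of Dahmani and Touikan. The next statement contains the main theorems of \cite{DGr}.

\begin{maincor}\label{C}
Given only a finite presentation of a group that is hyperbolic relative to virtually polycyclic subgroups, one can decide whether it splits over a finite group, and compute its Grushko and Stallings--Dunwoody decompositions.
\end{maincor}

Neither the integer $N$ in Theorem \ref{A} nor the finiteness problem in Theorem \ref{B}(1) can be dispensed with.

\begin{mainthm}\label{D}
Let $P$ be an infinite finitely presented group with solvable word problem. From a finite set $U\subset P$ one can compute a finite presentation of a group $G_U$ hyperbolic relative to $P$, and a solution to its word problem, such that $G_U$ splits over a finite subgroup relative to $P$ if and only if $\langle U\rangle$ is finite.

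In particular, no algorithm decides one-endedness from a finite presentation and a solution to the word problem.
\end{mainthm}

We do not settle whether solutions to the word and finiteness problems suffice to decide one-endedness for arbitrary finitely presented groups.

\subsection*{The underlying bound}
Let $K$ be a connected simplicial complex of dimension at most $2$ with at most $n$ simplices. Let $X$ be its universal cover and $G=\pi_1K$. Let $K_0$ be a union of edges of $K$, and let $\cP$ consist of the images in $G$ of the fundamental groups of the components of $K_0$. Edges of $X$ lying over $K_0$ are called \emph{null}. Every pair $(G,\cP)$ in Theorem \ref{A} arises effectively in this way: attach mapping cylinders of roses to a presentation complex, and triangulate.

A \emph{$G$-tree} is a simplicial tree, with edges of length $1$, on which $G$ acts without inversions. It need not be minimal. It is \emph{nontrivial} if $G$ fixes no vertex. For integers $k,N\ge1$, it is \emph{$(k,N)$-acylindrical} if the pointwise stabilizer of each segment of length $k$ has order at most $N$.

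A \emph{marking} of a $G$-tree $T$ is an equivariant map $f\colon X^{(0)}\to T^{(0)}$ that sends the two ends of each null edge to the same vertex. A marking exists if and only if each member of $\cP$ fixes a vertex. For an edge $a=xy$ of $X$, write $f(a)=[fx,fy]$ and let $|a|$ be the length of this segment. The \emph{weight} $\|f\|$ is the sum of $|a|$ over one lift $a$ of each edge of $K$.

Let $\Aut_\cP(G)$ be the group of automorphisms that agree on each member of $\cP$ with some inner automorphism of $G$. For $\alpha\in\Aut_\cP(G)$, the \emph{twist} $T^\alpha$ is the tree $T$ with $g$ acting as $\alpha(g)$. Put
\[
Q=8\cdot4^{6n}(N!+k),\qquad \Theta=Q^{Q^2},\qquad B=kQ^{2\Theta}.
\]

\begin{mainthm}\label{E}
Let $T$ be a $(k,N)$-acylindrical $G$-tree that has a marking. Then at least one of the following holds.
\begin{enumerate}
\item Some twist of $T$ has a marking of weight at most $B$.
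\item Some nontrivial $G$-tree with edge stabilizers of order at most $N$ has a marking of weight at most $B$.
\end{enumerate}
\end{mainthm}

Finiteness theorems of this kind are due to Sela \cite{Sela} and Delzant \cite{Del}. Touikan \cite[Theorem B]{Tou} proved an algorithmic version for one-edge geometric splittings with $N=1$, assuming no $2$-torsion and using the word problem. The bound $B$ is explicit, allows torsion, and depends only on $n$, $k$ and $N$.

We consider a marking of least weight, as in the shortening argument of Rips and Sela, and we use Dunwoody's tracks \cite{Dun}. The two main steps are modelled on the theory of word equations. Section \ref{s:per} is an analogue of the Bulitko--Makanin bound on the exponent of periodicity (see \cite{KP}). Section \ref{s:scale} describes the action by a bounded amount of data at every scale and applies the pigeonhole principle, in the spirit of Plandowski \cite{Pla}.

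\section{Trees and tracks}

We use Bass--Serre theory \cite{Ser} freely.

\begin{lemma}\label{star}
Let $S$ be a $G$-tree with one orbit of edges, and let $\varepsilon$ be an edge with stabilizer $H$. Suppose that a subgroup $E\ge H$ fixes a vertex $v$, and that $H\le gHg^{-1}$ implies $g\in E$. Then $\varepsilon$ is incident to $v$. In particular, if $G$ fixes $v$, then every edge is incident to $v$.
\end{lemma}
\begin{proof}
Let $g\varepsilon$ be the edge at $v$ in the smallest segment containing $v$ and $\varepsilon$. It is fixed by $H$, so $g\in E$. Thus $\varepsilon$ is incident to $g^{-1}v=v$.
\end{proof}

We recall the standard facts about tracks \cite{Dun}. A \emph{pattern} assigns an integer $m(a)\ge0$ to each edge of $K$ so that, at each corner $x$ of each triangle $xyz$, the number
\[
m_x=\tfrac12\bigl(m(xy)+m(xz)-m(yz)\bigr)
\]
is a nonnegative integer. Place $m(a)$ points in the interior of $a$. For $i\le m_x$, join the $i$th points from $x$ on $xy$ and on $xz$ by an arc in the triangle, all these arcs being disjoint. The components of the resulting graph are \emph{tracks}. The \emph{weight} of a track is its number of points on edges.

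The pattern lifts to $X$, where every track has two complementary components. The lifts of a track $t\subset K$ are therefore the edges of a dual tree $T_t$. We call $t$ \emph{two-sided} if $G$ acts on $T_t$ without inversions. In that case $T_t$ has one orbit of edges, and the edge group $H_t$ is the image of $\pi_1t$ in $G$. The vertex groups are the images of the fundamental groups of the components of $K\setminus t$. Finite generating sets for all these groups are computable from $K$ and $t$.

A two-sided track $t$ is \emph{essential} if $T_t$ is nontrivial. This holds if and only if either $t$ is nonseparating, or both vertex groups differ from $H_t$. If $t$ misses $K_0$, then sending each vertex of $X$ to its complementary region gives a marking $f_t$ of $T_t$, and $\|f_t\|$ is at most the weight of $t$.

\medskip
Call a pair $(T,f)$ \emph{shortest} if $T$ is $(k,N)$-acylindrical, $f$ is a marking of $T$, and:
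\begin{itemize}
\item[(S1)] no twist of $T$ has a marking of weight less than $\|f\|$;
\item[(S2)] no nontrivial $G$-tree with edge stabilizers of order at most $N$ has a marking of weight less than $\|f\|$.
\end{itemize}
The trees allowed in the two conclusions of Theorem \ref{E} are all $(k,N)$-acylindrical, and they form a class closed under twisting. A marked tree of least weight in this class is thus shortest. So it suffices to prove that $\|f\|\le B$ for every shortest pair. We fix a shortest pair $(T,f)$ throughout Sections \ref{s:per} and \ref{s:scale}.

For a triangle $xyz$ of $X$, the vertices $fx,fy,fz$ span a possibly degenerate tripod with centre $c$. Its \emph{legs} are $[fx,c]$, $[fy,c]$ and $[fz,c]$. We write $|J|$ for the length of a segment $J$, with $|\emptyset|=0$, and $\ell(g)$ for the translation length of $g$ in $T$.

\section{Bounding periodicity}\label{s:per}

\begin{prop}\label{per}
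If $g\in G$ is hyperbolic in $T$ with axis $L$, then $|L\cap f(a)|\le Q\,\ell(g)$ for every edge $a$ of $X$.
\end{prop}

\begin{proof}
Suppose that $\lambda_0=|L\cap f(a_0)|>Q\,\ell(g)$ for some edge $a_0$. We construct a Dehn twist that contradicts (S1).

\smallskip\noindent\emph{Step 1: the translates of $L$.}
Let $E$ be the stabilizer of $L$, let $E^+$ be its orientation-preserving subgroup, and let $F$ be the pointwise stabilizer of $L$. Then $|F|\le N$ and $E^+=F\rtimes\langle u\rangle$, where $\tau=\ell(u)\le\ell(g)$. The element $u^{N!}$ is central in $E^+$. Put
\[
\sigma=N!\,\tau,\qquad D=N\tau+k.
\]
Call the $G$-translates of $L$ \emph{lines}. We claim that distinct lines overlap in length less than $D$.

Suppose that $L\cap hL$ contains a segment $J$ of length $D$. Choose $u'=hu^{\pm1}h^{-1}$ translating along $J$ in the same direction as $u$. The $N+1$ elements $u'^{-i}u^i$, $0\le i\le N$, fix the initial subsegment of $J$ of length $k$. Two of them coincide, so $u'^j=u^j$ for some $j\ne0$. Hence $hL=L$, proving the claim.

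\smallskip\noindent\emph{Step 2: rounding.}
Call a line \emph{critical} for a triangle of $X$ if it contains the centre of the tripod and meets some leg in length at least $D$. By Step 1 a triangle has at most three critical lines. Each of them meets at most two legs in positive length. By equivariance, at most $6n$ positive numbers $s$ occur as the length of the intersection of a critical line with a leg.

Apply the pigeonhole principle to the multiples of the vector $(s/\lambda_0)_s$ modulo $1$. It gives an integer $q$ with $1\le q\le4^{6n}$ such that each $qs/\lambda_0$ is at distance less than $1/4$ from an integer. Put
\[
M=\lambda_0/q,\qquad \psi(\lambda)=\lfloor \lambda/M+1/2\rfloor .
\]
Then $\psi(\lambda_0)=q>0$ and $M\ge8(N!+k)\tau\ge8\max(D,\sigma)$. If $\psi(\lambda)>0$, then $\lambda\ge M/2\ge4D$ and $\psi(\lambda)\le2\lambda/M$. Therefore
\begin{equation}\label{room}
2\psi(\lambda)\sigma\le\lambda/2\le\lambda-2D\qquad\text{whenever }\psi(\lambda)>0 .
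\end{equation}

For every line $L'$, and every side $xy$ of a triangle whose tripod has centre $c$, we have
\begin{equation}\label{add}
\psi(|L'\cap[fx,fy]|)=\psi(|L'\cap[fx,c]|)+\psi(|L'\cap[c,fy]|).
\end{equation}
This is clear if one of the two lengths on the right is zero. If both are less than $D$, all three terms vanish. In the remaining case $L'$ is critical, and \eqref{add} follows from the choice of $q$.

\smallskip\noindent\emph{Step 3: a labelled pattern.}
Let $J$ be an oriented segment of $T$. Consider the intervals $L'\cap J$ of length at least $D$, where $L'$ is a line. By Step 1 none contains another, so their left endpoints and their right endpoints occur in the same order. Let $L_1,\dots,L_p$ be the corresponding lines in this order, oriented to agree with $J$. Define a word in the alphabet of oriented lines by
\[
W(J)=L_1^{\,2\psi(|L_1\cap J|)}\cdots L_p^{\,2\psi(|L_p\cap J|)} .
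\]
This definition is equivariant. Reversing $J$ reverses the word and the orientation of each letter.

For a line $L_i$ occurring in $W(J)$, remove length $D$ from both ends of $L_i\cap J$, and call the result its \emph{core}. The cores are disjoint and occur in order along $J$. By \eqref{room}, if $W(J)$ is nonempty then it has fewer than $|J|$ letters.

With the notation of \eqref{add}, we have
\begin{equation}\label{concat}
W([fx,fy])=W([fx,c])\,W([c,fy]).
\end{equation}
Indeed, the multiplicities agree by \eqref{add}. The order of the lines within each factor agrees with their order along $[fx,fy]$. Finally, let $L'$ occur in the first factor and $L''\ne L'$ in the second. Then $L'$ precedes $L''$ along $[fx,fy]$, since otherwise $L''$ would contain $L'\cap[fx,c]$.

Let $m(xy)$ be the number of letters of $W([fx,fy])$. By \eqref{concat} this defines a pattern, in which $m_x$ is the number of letters of $W([fx,c])$. The pattern is nonempty, misses $K_0$, and has total weight less than $\|f\|$.

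Label the $i$th point of $xy$, crossed from $x$ towards $y$, by the $i$th letter of $W([fx,fy])$. By \eqref{concat} the arcs of the pattern respect these labels. So each transversely oriented track in $X$ is labelled by an oriented line. The labelling is equivariant, and reversing the track reverses its label.

All tracks are two-sided. To see this, direct the $i$th point from $x$ on $xy$ away from $x$ if $i$ is odd, and towards $x$ if $i$ is even. Since $m(xy)$ is even, this does not depend on the end from which we count. It gives an invariant transverse orientation.

\smallskip\noindent\emph{Step 4: a Dehn twist.}
Choose a track $t\subset K$ of this pattern, and an edge $\varepsilon$ of $T_t$ whose label is $L$ with some orientation. Its stabilizer $H$ lies in $E^+$. We claim that $E$ fixes an endpoint $o$ of $\varepsilon$.

If $H$ is finite, then $H\le F$, so $|H|\le N$. Since $\|f_t\|<\|f\|$, condition (S2) shows that $G$ fixes a vertex of $T_t$, and Lemma \ref{star} applies. If $H$ is infinite, it has finite index in $E$, so $E$ fixes a vertex of $T_t$. Moreover $H$ then contains a hyperbolic element with axis $L$, so $H\le hHh^{-1}$ implies $hL=L$. Again Lemma \ref{star} applies. This proves the claim.

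Orient $\varepsilon$ away from $o$. Choose $z=u^{\pm N!}$ so that it translates the label of $\varepsilon$ backwards. For the oriented edges of $T_t$, define
\[
z_{h\varepsilon}=hzh^{-1},\qquad z_{h\bar\varepsilon}=hz^{-1}h^{-1}\qquad(h\in G).
\]
This is well defined because $z$ centralizes $H$. Each $z_\eta$ translates the label of $\eta$ backwards by $\sigma$.

For an edge path $\eta_1\cdots\eta_j$ from $v$ to $v'$ in $T_t$, put $\gamma(v,v')=z_{\eta_1}\cdots z_{\eta_j}$. This is independent of the path, and
\[
\gamma(v,v')\gamma(v',v'')=\gamma(v,v''),\qquad \gamma(hv,hv')=h\gamma(v,v')h^{-1}.
\]
It follows that $\alpha(h)=\gamma(o,ho)\,h$ is an endomorphism of $G$, and that on the stabilizer $G_v$ it is conjugation by $\gamma(o,v)$. In particular $\alpha$ is the identity on $G_o$, which contains $z$.

If $T_t/G$ is a segment, then $\alpha$ conjugates the stabilizer of the other endpoint of $\varepsilon$ by $z$. If $T_t/G$ is a loop, then $\alpha$ sends a stable letter $s$, with $\varepsilon=[o,so]$, to $zs$. In either case the same construction with $z^{-1}$ gives an inverse of $\alpha$. Each member of $\cP$ fixes a vertex of $T_t$, so $\alpha\in\Aut_\cP(G)$.

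\smallskip\noindent\emph{Step 5: the twist shortens.}
Define $f'(x)=\gamma(o,f_tx)\,f(x)$. Then $f'(hx)=\alpha(h)f'(x)$, and for each edge $xy$ of $X$,
\[
d(f'x,f'y)=d\bigl(fx,\ \gamma(f_tx,f_ty)\,fy\bigr).
\]
The labels of the lifts of $t$ crossed by $xy$ form a subsequence of $W([fx,fy])$. Write it as $L_1^{m_1}\cdots L_p^{m_p}$, with distinct lines $L_i$ and all $m_i>0$. Then $\gamma(f_tx,f_ty)=\zeta_1\cdots\zeta_p$, where $\zeta_i$ translates $L_i$ backwards by $m_i\sigma$.

By \eqref{room}, the core of $L_i$ contains a positively oriented segment $[v_i,w_i]$ of length $m_i\sigma$. Thus $\zeta_iw_i=v_i$. If $p>0$, the triangle inequality gives
\[
d(fx,\zeta_1\cdots\zeta_p\,fy)\le d(fx,v_1)+\sum_{i<p}d(w_i,v_{i+1})+d(w_p,fy)
=d(fx,fy)-\sigma\sum_i m_i .
\]
If $p=0$ the length of the edge is unchanged; this applies to all null edges. So $f'$ is a marking of $T^\alpha$ with $\|f'\|<\|f\|$, contradicting (S1).
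\end{proof}

\section{The action at a given scale}\label{s:scale}

Fix an integer $r\ge k$. Subdivide each edge $a$ of $X$ with $|a|>0$ into $|a|$ \emph{unit edges}, and extend $f$ so that it maps $a$ isometrically onto $f(a)$. Edges with $|a|=0$ are kept as single edges of length zero, and $f$ maps them to vertices.

Let $xyz$ be a triangle whose leg at $x$ has length $l>2r$. On each of $xy$ and $xz$, take the points whose distance from $x$ lies in $[r,l-r]$. These two subpaths have the same image in $T$. Join them by a rectangle $[r,l-r]\times[0,1]$ inside the triangle. We call this rectangle a \emph{strip}, and the two subpaths its \emph{sides}. Do this equivariantly at all such corners, with the strips in each triangle disjoint.

Let $Z\subset X$ be the union of $X^{(1)}$ and the strips. Collapse each strip onto its first factor, obtaining a map
\[
\pi\colon Z\to Y_r .
\]
Thus $Y_r$ is the connected $G$-graph obtained from the subdivided $X^{(1)}$ by identifying the two sides of every strip. No vertex in $X^{(0)}$ and no edge of length zero is identified with anything else. The map $f$ induces an equivariant map $f_r\colon Y_r\to T$.

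The \emph{breakpoints} of $X^{(1)}$ are the points of $X^{(0)}$ and the endpoints of sides of strips. A \emph{piece} is a subpath of an edge of $X$ whose two ends are breakpoints. It may contain other breakpoints.

\begin{lemma}\label{loops}
The group $\pi_1Y_r$ is normally generated by the $G$-translates of at most $4n$ loops. Each loop is a concatenation of the images of at most three pieces of length at most $4r$.
\end{lemma}
\begin{proof}
The preimage under $\pi$ of each vertex is connected, and each edge of $Y_r$ is the image of an edge. So $\pi_1Z\to\pi_1Y_r$ is onto.

The simply connected space $X$ is obtained from $Z$ by attaching at most four discs in each triangle: one at each corner cut off by a strip, and a central one. Their boundaries normally generate $\pi_1Z$. Apart from ends of strips, which $\pi$ collapses, a corner disc is bounded by two pieces of length $r$. A central disc is bounded by three pieces of length at most $4r$.
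\end{proof}

A vertex or unit edge in a side of a strip is at distance at least $r$ from both ends of the edge of $X$ containing it. Its \emph{context} is the image in $T$ of its $r$-neighbourhood in that edge. This is a segment of length $2r$ or $2r+1$. Cells identified by a strip have the same context, because it lies in the corresponding leg. Hence the context depends only on the image of the cell in $Y_r$.

\begin{lemma}\label{stab}
The group $G$ acts on $Y_r$ without inversions. Edge stabilizers have order at most $N$, and vertex stabilizers have order at most $2N$.
\end{lemma}
\begin{proof}
A cell that does not come from a side of a strip has a single preimage. Its stabilizer is trivial, because $G$ acts freely on $X$. The stabilizer of any other cell preserves its context, which has length at least $k$. So it has order at most $2N$. For an edge, the stabilizer also preserves the middle edge of the context. Since $T$ has no inversions, it then fixes the context pointwise.
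\end{proof}

Call a vertex of $Y_r$ \emph{special} if it is the image of a breakpoint. Suppose that a subdivision vertex $p$ is not a breakpoint. Then any side of a strip containing $p$ also contains both unit edges at $p$. It follows that a nonspecial vertex of $Y_r$ has at most two edges. It has exactly two, since the two unit edges at $p$ have different images in $T$.

Thus $Y_r$ is a subdivision of a graph $\Gamma_r$ whose vertices are the special vertices. We call the edges of $\Gamma_r$ \emph{arcs}. Each piece maps to a concatenation of whole arcs, and every arc occurs in the image of an edge of $X$. The length of an arc is its number of unit edges.

\begin{lemma}\label{orbits}
There are at most $24n$ orbits of oriented arcs.
\end{lemma}
\begin{proof}
An oriented arc is determined by its first oriented edge. Represent that edge in $X^{(1)}$, starting at a vertex $p$. A chain of strip identifications leads from $p$ to a breakpoint. Up to the first breakpoint in the chain, each identification carries the edge along. So the edge has a representative starting at a breakpoint. Modulo $G$, the number of oriented edges starting at breakpoints is at most $2$ for each edge of $K$ plus $24$ for each triangle.
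\end{proof}

\begin{lemma}\label{few}
The image of a piece of length $\lambda$ is a path of at most $24n\bigl(1+Q\lambda/(2r)\bigr)$ arcs.
\end{lemma}
\begin{proof}
Let $e\ne e'$ be unit edges of an edge $a$ of $X$, oriented along $a$, with initial points at distance $s$. Suppose that $g\pi(e)=\pi(e')$ as oriented edges. If $\pi(e)$ had a single preimage, we would get $ge=e'$. Then $ga=a$ and so $g=1$, which is absurd.

So $e$ and $e'$ have contexts $J,J'\subset f(a)$, and $g$ maps $J$ to $J'$ preserving the orientation of $f(a)$. An automorphism of a tree that sends an edge to a different, coherently oriented edge is hyperbolic, and its axis contains that edge. Hence $\ell(g)=s$ and the axis of $g$ contains $J$. Proposition \ref{per} gives $s\ge2r/Q$.

Each orbit of oriented arcs therefore occurs at most $1+Q\lambda/(2r)$ times along the piece. Now apply Lemma \ref{orbits}.
\end{proof}

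\begin{lemma}\label{short}
Every arc has length at most $4r$.
\end{lemma}
\begin{proof}
Suppose that some arc is longer, and let $e$ be its first unit edge. The loops of Lemma \ref{loops} cross no translate of $e$. Remove the interiors of the translates of $e$ from $Y_r$, and consider the components of what is left. Collapsing each of these components in $Y_r$ therefore gives a tree $S$. It is a $G$-tree with one orbit of edges, and its edge stabilizers have order at most $N$.

The map $X^{(0)}\to Y_r\to S$ is a marking. The second unit edge of our arc has no special endpoint, so it is not a translate of $e$ and it is collapsed. Hence this marking has weight less than $\|f\|$. By (S2), $G$ fixes a vertex of $S$. By Lemma \ref{star}, $S$ is a star centred at that vertex.

Let $C_0\subset Y_r$ be the component corresponding to the centre. Every other component is joined to $C_0$ by exactly one edge. Collapse each such component, together with that edge, to the endpoint of the edge in $C_0$. This is an equivariant retraction $\rho\colon Y_r\to C_0$. It fixes or collapses each edge, and it collapses $e$. So $f_r\rho\pi$ restricts to a marking of $T$ of weight less than $\|f\|$, contradicting (S1).
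\end{proof}

We regard $X^{(0)}$ and the null edges as contained in $\Gamma_r$. Call two scales $r,r'\ge k$ \emph{equivalent} if there are $\alpha\in\Aut(G)$ and a graph isomorphism $\Phi\colon\Gamma_r\to\Gamma_{r'}$ such that:
\begin{itemize}
\item $\Phi(gy)=\alpha(g)\Phi(y)$ for all $g\in G$ and all cells $y$;
\item $\Phi$ maps each oriented null edge to a null edge over the same oriented edge of $K_0$.
\end{itemize}
The map $\Phi$ need not preserve lengths of arcs. Such an $\alpha$ lies in $\Aut_\cP(G)$. Indeed, on each component of the preimage of $K_0$, the map $\Phi$ agrees with a deck transformation $h$, by uniqueness of lifts. So $\alpha$ is conjugation by $h$ on the stabilizer of that component.

\begin{lemma}\label{types}
There are at most $\Theta$ equivalence classes of scales.
\end{lemma}
\begin{proof}
Since $G$ may reverse arcs, pass to the barycentric subdivision $\Gamma'$ of $\Gamma_r$. Let $\widehat G$ be the group of all lifts of elements of $G$ to the universal covering tree $\widehat\Gamma$ of $\Gamma'$. There is an exact sequence
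\[
1\to\pi_1\Gamma'\to\widehat G\to G\to1 .
\]
Let $\mathbb G$ be the quotient graph of groups of $\widehat\Gamma$ by $\widehat G$. Its underlying graph is $\Gamma'/G$. By Lemmas \ref{stab} and \ref{orbits}, it has at most $24n$ edges and $25n$ vertices, and its groups have order at most $2N$.

By Lemma \ref{few}, each loop of Lemma \ref{loops} has at most $2\cdot3\cdot24n(1+2Q)\le432nQ$ edges in $\Gamma'$. So $\pi_1\Gamma'$ is the normal closure in $\widehat G$ of at most $4n$ elements, each moving some vertex of $\widehat\Gamma$ by at most $432nQ$ edges. Up to conjugacy, each of these elements is represented by a closed path $g_0e_1g_1\cdots e_lg_l$ in $\mathbb G$ with $l\le432nQ$.

Record $\mathbb G$, with its multiplication tables and edge monomorphisms, and record these closed paths. Record also which vertices are midpoints of arcs, and which edges correspond to which half-edges of $K_0$. The graph of groups determines the action of $\widehat G$ on $\widehat\Gamma$ up to isomorphism, and the closed paths determine the normal subgroup $\pi_1\Gamma'$. Passing to quotients, we see that two scales with the same record are equivalent.

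A record can be written as a list of at most $500nN^2+3456n^2Q$ nonnegative integers less than $Q$. Since $Q\ge2^{15}n^2N$, this length is at most $Q^2$. So there are at most $Q^{Q^2}$ records.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Suppose that $w=\|f\|>B$. Two of the scales $kQ^{2j}$, $0\le j\le\Theta$, are equivalent. Call them $r'<r$, so that $r'\le r/Q^2$ and $r<w$. Take $\alpha$ and $\Phi\colon\Gamma_r\to\Gamma_{r'}$ as above, and define $f'=f_{r'}\circ\Phi$ on $X^{(0)}$. This is a marking of $T^\alpha$.

By Lemma \ref{few}, the ends of an edge $a$ of $X$ are joined in $\Gamma_r$ by at most $24n(1+Q|a|/(2r))$ arcs. By Lemma \ref{short}, the images of these arcs under $\Phi$ have length at most $4r'$. Summing over the edges of $K$, we get
\[
\|f'\|\le96nr'\Bigl(n+\frac{Qw}{2r}\Bigr)\le96nQ\,\frac{r'}{r}\,w\le\frac{96n}{Q}\,w<w .
\]
This contradicts (S1).
\end{proof}

\section{Proof of Theorem \ref{A}}

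Let $\mathcal L(k,N)$ be the set of two-sided tracks in $K$ that miss $K_0$ and have weight at most $B$. This finite set is computable from $K$, $K_0$, $k$ and $N$. Each essential track in it gives a splitting of $G$ relative to $\cP$.

\begin{prop}\label{list}
Let $T$ be a nontrivial $(k,N)$-acylindrical $G$-tree in which each member of $\cP$ fixes a vertex. Then there is an essential track $t\in\mathcal L(k,N)$ such that either $|H_t|\le N$, or $\alpha(H_t)$ fixes an edge of $T$ for some $\alpha\in\Aut_\cP(G)$.
\end{prop}
\begin{proof}
Let $(T',f)$ be a marked tree given by Theorem \ref{E}. In either case $T'$ is nontrivial. The numbers $m(a)=|a|$ form a pattern of weight at most $B$ that misses $K_0$. Label the $i$th point of $xy$, crossed from $x$ to $y$, by the $i$th oriented edge of $[fx,fy]$. These labels are constant along transversely oriented tracks. So every track $t$ of the pattern is two-sided, and $H_t$ fixes an edge of $T'$.

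It remains to find an essential track. Take $x,y\in X^{(0)}$ and an edge path joining them. Its image in $T'$ crosses each edge of $[fx,fy]$ an odd number of times. So some track labelled by that edge separates $x$ from $y$. Hence
\[
d(fx,fy)\le\sum_t d(f_tx,f_ty),
\]
where $t$ runs over the tracks of the pattern in $K$. Orbits in $T'$ are unbounded, so some $T_t$ is nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A tree with edge stabilizers of order at most $N$ is $(1,N)$-acylindrical. By Proposition \ref{list}, the required splitting exists if and only if some $t\in\mathcal L(1,N)$ is essential and has $|H_t|\le N$. Using the word problem, we decide whether $|H_t|\le N$, and if so we list its elements. We then decide whether $t$ is essential, by testing whether the generators of the vertex groups are in this list. This proves the first assertion.

For the decompositions, enumerate finite graphs of finitely presented groups, together with isomorphisms from their fundamental groups to $G$. Here edge groups are finite and given by multiplication tables, and the images of these tables are included among the vertex relators. Keep those for which the edge groups inject into $G$, which the word problem decides. The vertex groups then embed in $G$, so we can solve their word problems and apply the first assertion to them.

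For the Grushko decomposition, stop when all edge groups are trivial and no vertex group splits over the trivial group. This happens eventually by Grushko's theorem. Trivial vertex groups are recognized by the word problem.

Now suppose that $N$ bounds the orders of the finite subgroups. Stop when no vertex group splits over a subgroup of order at most $N$. This happens eventually by Dunwoody's accessibility theorem \cite{Dun}. By Stallings' theorem, the vertex groups are then finite or one-ended.

Finally, if $G$ does not split over a finite group, it has no ends when $|G|\le N$ and one end otherwise. Suppose that we have found a splitting over a finite group $H$. Then $G$ has two ends if the splitting is an amalgam with both indices equal to $2$, or an HNN extension with vertex group $H$. Otherwise $G$ has infinitely many ends. The word problem decides all these conditions.
\end{proof}

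\section{Relatively hyperbolic groups}

Let $(G,\cP)$ be given as in Theorem \ref{B}. Let $\mathcal X$ be the cusped graph of Groves and Manning \cite{GM}. It is a Cayley graph of $G$ with a combinatorial horoball attached to each left coset of each $P\in\cP$. It is locally finite and hyperbolic. The group $G$ acts freely on its vertices, with finitely many orbits at each depth. The horoball over $gP$ has stabilizer $gPg^{-1}$. Each element of this stabilizer moves all sufficiently deep vertices of a given vertical ray in the horoball by at most $1$.

We use the following known facts.
\begin{itemize}
\item[(R1)] From the given data one can compute a finite relative presentation and a constant for its linear relative isoperimetric inequality \cite{DGu}. From these one can decide membership in each $P\in\cP$ \cite[Lemma 2.27 and \S5.1]{Osin}. One can also compute balls in $\mathcal X$ and an integer $\delta$ such that $\mathcal X$ is $\delta$-hyperbolic (\cite[Theorem 3.24]{GM}; see \cite[\S2.2]{DGr}). We take $\delta$ large enough for both the slim triangle and the four-point condition.
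\item[(R2)] Every subgroup of $G$ is finite, is parabolic, or contains an element that is loxodromic on $\mathcal X$. A loxodromic element $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$, namely the stabilizer of its pair of fixed points at infinity. See \cite{Tuk,Bow}.
\item[(R3)] A finite subgroup has an orbit of vertices of diameter at most $4\delta+2$ \cite[III.$\Gamma$.3.2--3.3]{BH}.
\item[(R4)] If $d(1,g^2)>d(1,g)+2\delta$, then $d(1,g^j)\ge|j|$ for all $j$, so $g$ is loxodromic \cite[Ch.~9, Lemme 2.2 and its proof]{CDP}.
\end{itemize}
Every loxodromic element $g$ has a power satisfying the hypothesis of (R4). Otherwise $d(1,g^{2^i})$ would grow at most linearly in $i$.

Let $N_0$ be the largest number of vertices in a ball of radius $4\delta+3$ centred at a vertex of depth at most $4\delta+2$. Put $N=2N_0$. This number is computable. Let $\mathcal E$ consist of the horoball stabilizers and the groups $E(g)$.

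\begin{lemma}\label{unique}
Every elementary subgroup of order greater than $N$ (possibly infinite) lies in a unique member of $\mathcal E$, and that member is its own normalizer. Finite subgroups of the groups $E(g)$ have order at most $N$.
\end{lemma}
\begin{proof}
Let $F$ be a finite subgroup with $|F|>N_0$. The orbit given by (R3) must lie at depth greater than $4\delta+2$. It therefore lies in a single horoball, which $F$ preserves.

Next suppose that $N_0+1$ distinct elements preserve each of two distinct horoballs. Choose deep vertices $x,x'$, one in each horoball, that are moved at most $1$ by all these elements. A geodesic $[x,x']$ contains a vertex $y$ of depth $0$. Let $h$ be one of the elements. Quadrilaterals are $2\delta$-slim, so $hy$ is within $2\delta+1$ of a point $y'\in[x,x']$. Also
\[
d(y,y')=|d(hx,hy)-d(x,y')|\le2\delta+2 .
\]
Thus $d(y,hy)\le4\delta+3$ for all $N_0+1$ elements, contradicting the definition of $N_0$. So a subgroup of order greater than $N_0$ preserves at most one horoball.

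The group $E(g)$ has a finite normal subgroup $F$ with quotient $\Z$ or $D_\infty$. If $|F|>N_0$, then $F$ preserves a unique horoball. The loxodromic element $g$ would preserve it too, which is impossible. So finite subgroups of $E(g)$ have order at most $2N_0$.

By (R2), $E(g)$ has finite intersection with every other member of $\mathcal E$. Hence any two distinct members of $\mathcal E$ meet in at most $N$ elements, which gives uniqueness. Existence follows from the first paragraph and (R2). Finally, the normalizer of the member in question preserves its unique horoball, or its pair of points at infinity, and so equals that member.
\end{proof}

\begin{lemma}\label{acyl}
The Bass--Serre tree of a splitting of $G$ relative to $\cP$ over an elementary subgroup $H$ is $(3,N)$-acylindrical.
\end{lemma}
\begin{proof}
We may assume $|H|>N$. Let $\varepsilon$ be an edge with stabilizer $H$, and let $E\in\mathcal E$ contain $H$. Either $E$ is conjugate to a member of $\cP$, or $H$ has finite index in $E$. So $E$ fixes a vertex $v$.

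By Lemma \ref{unique}, $|H\cap gHg^{-1}|>N$ implies $g\in E$. By Lemma \ref{star}, $\varepsilon$ is incident to $v$. Hence so is every edge $g\varepsilon$ with $|H\cap gHg^{-1}|>N$. The three edges of a segment of length $3$ cannot all be incident to $v$. So such a segment containing $\varepsilon$ has pointwise stabilizer of order at most $N$. Every edge is a translate of $\varepsilon$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The class of finite subgroups and the class of elementary subgroups are closed under taking subgroups and are invariant under $\Aut_\cP(G)$. Apply Lemma \ref{acyl} and Proposition \ref{list}. The group $G$ splits relative to $\cP$ over a finite (respectively elementary) subgroup if and only if some $t\in\mathcal L(3,N)$ is essential with $H_t$ finite (respectively elementary). We show how to test each $t$.

Given a finitely generated subgroup $A\le G$, run three searches in parallel:
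\begin{itemize}
\item[(a)] for a finite list of all the elements of $A$;
\item[(b)] for a conjugator taking $A$ into some $P\in\cP$, with expressions for the conjugated generators as words in the generators of $P$;
\item[(c)] for an element $g\in A$ satisfying the hypothesis of (R4).
\end{itemize}
By (R2) at least one search succeeds.

\smallskip
(1) In case (a) the group $A$ is finite, and in case (c) it is infinite. In case (b) we use the finiteness problem for $P$. So we can decide whether $H_t$ is finite. If it is, we decide whether $t$ is essential as in the proof of Theorem \ref{A}.

\smallskip
(2) In cases (a) and (b) the group $A$ is elementary. In case (c) it is elementary if and only if $A\le E(g)$. With $\mu=(N!)^2$, we claim that
\[
h\in E(g)\iff hg^\mu h^{-1}=g^{\pm\mu}.
\]
The implication from right to left follows from (R2). Conversely, let $h\in E(g)$, and let $F$ be a finite normal subgroup of $E(g)$ with quotient $\Z$ or $D_\infty$. For a suitable sign, $g'=hg^{\pm1}h^{-1}$ lies in $gF$. Then $g'^{N!}\in g^{N!}F$, and $g^{N!}$ centralizes $F$. Hence $g'^\mu=g^\mu$, as claimed. So we can decide whether $A$ is elementary.

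It remains to decide whether $t$ is essential when $H=H_t$ is elementary. We may assume that $t$ is separating. For each of the two vertex groups $A$ we must decide whether $A=H$. Run the three searches on $A$.

In case (a), use the word problem.

In case (b), we have $A\le P'$ for a known conjugate $P'$ of a member of $\cP$. If $A\ne H$, then $A$ fixes only one vertex of $T_t$. Since $P'$ fixes some vertex, it follows that $P'=A$. Thus $A\ne H$ if and only if $A=P'$ and $H\ne P'$. The generation problem decides this.

In case (c), if $A$ is not elementary then $A\ne H$. Otherwise run the searches on $H$. If (a) or (b) succeeds, then $H$ has no loxodromic element, so $A\ne H$. If (c) yields $g\in H$, then $\langle g\rangle$ has finite index in both $H$ and $A$. Membership in $\langle g\rangle$ is decidable, because $d(1,g^j)\ge|j|$. So we can compute the two indices by enumerating cosets, and compare them.
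\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
We first solve the word problem, by a standard argument. Virtually polycyclic groups are residually finite. By the Dehn filling theorem \cite{OsinDF}, each nontrivial element of $G$ therefore survives in a hyperbolic quotient. Papasoglu's procedure \cite{Pap} halts exactly on presentations of hyperbolic groups, and then solves their word problem. Running it on all finitely presented quotients of $G$ enumerates the nontrivial words. The trivial words are also enumerable.

Presentations of virtually polycyclic groups are recursively enumerable: search for a finite-index subgroup with a presentation as an iterated semidirect product of copies of $\Z$. The index of that subgroup bounds the orders of finite subgroups. Run this search on $G$. In parallel, run the algorithm of \cite[Theorem 3]{DGu}. Given a presentation and a solution to the word problem, it finds generators and presentations of proper peripheral subgroups in a prescribed recursively enumerable class, whenever such a relatively hyperbolic structure exists.

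One of the two procedures halts. If the first does, we have a bound on the orders of the finite subgroups of $G$. If the second does, we compute such a bound for each peripheral subgroup. By the proof of Lemma \ref{unique}, finite subgroups of order greater than $N_0$ are parabolic, so again we get a bound for $G$. Now apply Theorem \ref{A}.
\end{proof}

\section{Proof of Theorem \ref{D}}

Using the word problem, we may assume that the elements of $U$ are distinct and nontrivial. Put $H=\langle U\rangle$ and
\[
G_U=\bigl(P*\langle x\mid x^3\rangle\bigr)\big/\bigl\langle\!\bigl\langle (xu)^{20}:u\in U\bigr\rangle\!\bigr\rangle .
\]

We use small cancellation theory over free products \cite[V.9]{LS}. Since $x\ne x^{-1}$, two consecutive syllables of a cyclic word $(xu)^{\pm20}$ determine $u$, the sign, and the cyclic permutation that starts with them. So an element of the symmetrized set of relators is determined by its first three syllables. Small cancellation pieces therefore have at most three syllables, and $C'(1/12)$ holds.

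By \cite[Theorem V.9.3]{LS}, the normal form of any nontrivial element of the normal closure contains more than half of a cyclic permutation of some $(xu)^{\pm20}$. Hence $P$ embeds in $G_U$, and $x\notin P$. Dehn's algorithm, combined with the word problem for $P$, solves the word problem for $G_U$ uniformly in $U$. It also gives a linear isoperimetric inequality relative to $P$ and the finite group $\langle x\rangle$. So $G_U$ is hyperbolic relative to $P$ \cite{Osin}.

Suppose that $H$ is finite. Let $A$ be the quotient of $H*\langle x\mid x^3\rangle$ by the same relators. The group $H$ embeds in $A$, because it embeds in $G_U$. Comparing presentations gives $G_U=P*_HA$. We have $P\ne H$ because $P$ is infinite, and $A\ne H$ because $x\notin P$. So $G_U$ splits over $H$ relative to $P$.

Suppose that $H$ is infinite, and that $G_U$ acts on a tree with finite edge stabilizers, with $P$ fixing a vertex $v$. For $u\in U$, each of $x$, $u$ and $xu$ fixes a vertex, since $x$ and $xu$ have finite order. So $x$ and $u$ have a common fixed vertex \cite[I.6.5]{Ser}. Hence $u$ fixes the shortest segment from $v$ to the fixed subtree of $x$. This segment is fixed by the infinite group $H$, so it is a single point. Thus $G_U$ fixes $v$, and $G_U$ does not split over a finite subgroup relative to $P$. This proves the first assertion.

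McCool \cite{McC} constructed a finitely presented group $P_0$ with solvable word problem and unsolvable order problem. So it is undecidable whether a given element of $P_0$ has finite order. The group $P=P_0\times\Z$ is one-ended, so every splitting of $G_U$ over a finite group is relative to $P$. For $u\in P_0$, the group $G_{\{u\}}$ is therefore one-ended if and only if $u$ has infinite order. This proves the second assertion.\qed

\end{document}
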